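\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Cone}{{\rm Cone}}
\newcommand{\Forg}{{\rm Forg}}
\newcommand{\Inf}{{\rm Inf}}
\newcommand{\id}{{\rm id}}
\newcommand{\coh}{\mathbf{Coh}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\kp}{\mathcal{P}}
\newcommand{\kz}{\mathcal{Z}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Inducing stability conditions through direct summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
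We give a short proof of the theorem of Macr\`i, Mehrotra and Stellari
which realizes the stability conditions fixed by a finite group as a closed
submanifold of the stability manifold of the equivariant derived category.
The argument rests on the fact that Harder--Narasimhan filtrations pass to
direct summands. It also determines the image of the embedding and shows
that the embedding is an isometry.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{B}, Bridgeland attached to a triangulated category $\T$ a complex
manifold $\Stab(\T)$, possibly of infinite dimension, whose points are the
locally finite stability conditions on $\T$. Such points are hard to
construct, and so it is useful to be able to move them from one category to
another.

The basic instance is that of a smooth complex projective variety $X$ acted
on by a finite group $G$. The categories $\Db(X)$ and
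$\Db_G(X):=\Db(\coh_G(X))$ are related by the forgetful functor
$\Forg_G:\Db_G(X)\to\Db(X)$ and by the inflation functor $\Inf_G$, which
goes the other way. Write $\Gamma_X\subseteq\Stab(\Db(X))$ for the fixed
locus of $G$. The aim of this paper is a simple proof of the following
result of Macr\`i, Mehrotra and Stellari.

\begin{thm}\label{thm:main} {\bf (\cite{MMS}, Theorem 1.1.)}
The locus $\Gamma_X$ is a closed submanifold of $\Stab(\Db(X))$, and pulling
back along $\Forg_G$ defines a closed embedding
\[
\Forg_G^{-1}:\Gamma_X\hookrightarrow\Stab(\Db_G(X)).
\]
For $\sigma\in\Gamma_X$, an object $E\in\Db_G(X)$ is
$\Forg_G^{-1}(\sigma)$-semistable if and only if $\Forg_G(E)$ is
$\sigma$-semistable.
\end{thm}

Neither the support property nor finite dimensionality is assumed. The proof
will also show that $\Forg_G^{-1}$ preserves Bridgeland's metric, and it
will give equations for the image.

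Two points require an argument: the existence of Harder--Narasimhan
filtrations in $\Db_G(X)$, and the closedness of the image. For the first,
\cite[Lemma 2.16]{MMS} constructs a linearization on each term of the
filtration of $\Forg_G(E)$. It then relies on the comparison between
linearized objects of $\Db(X)$ and complexes of equivariant sheaves
(\cite{Pl}). The same method is used for $t$-structures in \cite{Su} and,
with separable monads in place of groups, in \cite{ZZF}. A second method,
due to Polishchuk (\cite{Pol}, see also \cite[App.\ A]{LLL}), generates
$t$-structures in unbounded derived categories. For the second point,
\cite[Lemma 2.8, Prop.\ 2.17]{MMS} follows the filtrations along a
convergent sequence of stability conditions.

The image was described as a set in \cite[Prop.\ 2.2.3]{Pol}. It was studied
further in \cite{PPZ,De} for abelian groups. For arbitrary groups, Dell,
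Heng and Licata \cite{DHL} identify it with a manifold of fusion-equivariant
stability conditions.

Our approach is to push the filtration forward instead of lifting it. If
$\sigma$ is invariant, $\Inf_G$ turns the Harder--Narasimhan filtration of
$\Forg_G(E)$ into one of $\Inf_G(\Forg_G(E))$. This object contains $E$ as a
direct summand, and summands inherit such filtrations. The reasoning is
symmetric in the two functors, so it also constructs the inverse of
$\Forg_G^{-1}$, on a set defined by equalities between continuous functions.
Thus one lemma settles both points. We need no comparison theorem for
linearized objects, no unbounded categories, and no limits or equivariant
deformations of filtrations. Apart from the foundations in \cite{B}, the
only result we quote is that idempotents split in the bounded derived
category of an abelian category (\cite[Cor.\ 2.10]{BS}).

The individual ingredients are familiar. The splitting of $E$ off
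$\Inf_G(\Forg_G(E))$ is Maschke's averaging argument, which underlies the
theory of equivariant categories and separable monads (\cite{El,Ba}).
Lemma \ref{lem:summand} adapts a standard way of splitting the truncation
triangles of $t$-structures and semiorthogonal decompositions. The use of
$\Inf_G$ to undo $\Forg_G^{-1}$ comes from \cite{Pol,MMS}. The inequality
between distances is that of \cite[Lemma 2.9]{MMS}, and our charts for
$\Gamma_X$ are those of \cite[Lemma 2.15]{MMS}. All of these are proved
below. The simplification consists in making direct summands do the work in
both directions.

\medskip

The paper is organized as follows. Section \ref{subsec:bri} fixes the
notation. In Section \ref{subsec:induce} we induce stability conditions
along a pair of functors, and in Section \ref{subsec:inv} we deduce Theorem
\ref{thm:main}. Section \ref{subsec:ex} contains two examples.

Triangulated categories are essentially small, and subcategories are full
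and closed under isomorphisms. An exact functor and the map it induces on
Grothendieck groups are denoted by the same letter.

\section{Direct summands and invariant stability conditions}

\subsection{Bridgeland's stability manifold}\label{subsec:bri}~

\medskip

We collect here what we use from \cite{B}.

\begin{definition}\label{def:stab}
A \emph{stability condition} $\sigma=(Z,\kp)$ on $\T$ consists of a
homomorphism $Z:K(\T)\to\CC$ and of additive subcategories $\kp(\phi)$,
$\phi\in\RR$, subject to four axioms.
\begin{itemize}
\item[(a)] $Z(E)\in\RR_{>0}\,e^{i\pi\phi}$ for $0\neq E\in\kp(\phi)$.
\item[(b)] $\kp(\phi+1)=\kp(\phi)[1]$.
\item[(c)] $\Hom(\kp(\phi),\kp(\psi))=0$ for $\phi>\psi$.
\item[(d)] Every $E\in\T$ has an \emph{HN-filtration}, that is, a sequence
$0=E_0\to\dots\to E_r=E$ whose \emph{factors} $A_j:=\Cone(E_{j-1}\to E_j)$
lie in $\kp(\phi_j)$, for some \emph{phases} $\phi_1>\dots>\phi_r$.
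\end{itemize}
The non-zero objects of $\kp(\phi)$ are \emph{semistable} of phase $\phi$.
\end{definition}

It is convenient to allow zero factors in (d). Once they are deleted, the
filtration is unique up to isomorphism, and for $E\neq0$ one sets
\[
\phi^+_\sigma(E):=\phi_1,\qquad \phi^-_\sigma(E):=\phi_r,\qquad
m_\sigma(E):=\textstyle\sum_j|Z(A_j)|.
\]
The morphisms $A_1\to E$ and $E\to A_r$ are then non-zero. Hence
$E\in\kp(\phi)$ if and only if $\Hom(\kp(\psi),E)=0$ for $\psi>\phi$ and
$\Hom(E,\kp(\psi))=0$ for $\psi<\phi$. In particular, $\kp(\phi)$ is closed
under direct summands.

For an interval $J$ of length less than $1$, the extension closure $\kp(J)$
of the $\kp(\phi)$ with $\phi\in J$ is quasi-abelian. Its strict short exact
sequences are the distinguished triangles with vertices in $\kp(J)$
(\cite[Lemma 4.3]{B}). One calls $\sigma$ \emph{locally finite} if, for some
$\epsilon\in(0,1/2)$ and all $\phi$, the strict subobjects of any object of
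$\kp((\phi-\epsilon,\phi+\epsilon))$ satisfy both chain conditions. By
\cite[Prop.\ 8.1]{B}, the topology on the set $\Stab(\T)$ of locally finite
stability conditions is given by the generalized metric
\begin{equation}\label{eq:metric}
d(\sigma,\tau):=\sup_{E\neq0}\left\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\
|\phi^-_\sigma(E)-\phi^-_\tau(E)|,\
\left|\log\frac{m_\sigma(E)}{m_\tau(E)}\right|\right\}.
\end{equation}
Autoequivalences act by isometries. So does the rescaling
$\sigma\mapsto n\sigma:=(nZ,\kp)$, for any $n>0$.

Finally, let $V_\sigma$ be the normed space of homomorphisms $W:K(\T)\to\CC$
such that
\[
\|W\|_\sigma:=\sup\bigl\{|W(E)|/|Z(E)| : E\text{ is $\sigma$-semistable}\bigr\}<\infty.
\]

\begin{thm}\label{thm:bri} {\bf (\cite{B}, Theorem 1.2 and Sections 6--7.)}
The topological vector space $V_\sigma$ depends only on the connected
component of $\sigma\in\Stab(\T)$. The map $\kz:(Z,\kp)\mapsto Z$ sends
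every sufficiently small open ball around $\sigma$ homeomorphically onto an
open subset of $V_\sigma$.
\end{thm}

These charts define the complex structure. To check that a subset $S$ is a
submanifold, it is enough to find, around each $\sigma\in S$, such a ball
$U$ for which $\kz(U\cap S)$ is an open subset of the image of a continuous
linear projector of $V_\sigma$.

\bigskip

\subsection{Stability conditions induced by a pair of functors}\label{subsec:induce}~

\medskip

Recall that $\T$ is \emph{idempotent complete} if every idempotent
endomorphism is the projector of a direct sum decomposition. The following
lemma is the key step.

\begin{lem}\label{lem:summand}
Let $\T$ be idempotent complete, and let $\kp(\phi)$, $\phi\in\RR$, be
additive subcategories which are closed under direct summands and satisfy
{\rm (b)} and {\rm (c)}. If $M=M^1\oplus M^2$ has an HN-filtration with
phases $\phi_1>\dots>\phi_r$, then so do $M^1$ and $M^2$.
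\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let
$N\xrightarrow{s}M\to A$ be the last triangle of the filtration. Since
$A\in\kp(\phi_r)$ and $N$ is an iterated extension of objects of larger
phase, $\Hom(N,A[-1])=\Hom(N,A)=0$. Therefore
\[
s\circ(-):\Hom(N,N)\longrightarrow\Hom(N,M)
\]
is bijective. Let $e$ be the projector of $M$ onto $M^1$, and let $f:N\to N$
be defined by $sf=es$. From $sf^2=e^2s=sf$ we get $f^2=f$. So
$N=N^1\oplus N^2$, with $f$ the projector onto $N^1$, and the equality
$sf=es$ says that $s$ is the direct sum of two morphisms $s^i:N^i\to M^i$.

It follows that $A\cong\Cone(s^1)\oplus\Cone(s^2)$, so both cones lie in
$\kp(\phi_r)$. By induction $N^i$ has an HN-filtration with phases
$\phi_1,\dots,\phi_{r-1}$. Appending $s^i$ gives the required filtration of
$M^i$.
\end{proof}

Given an exact functor $F:\T\to\T'$ and a pair $\sigma'=(Z',\kp')$ on $\T'$,
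we define the pair $F^{-1}\sigma'=(Z,\kp)$ on $\T$ by
\[
Z:=Z'\circ F,\qquad \kp(\phi):=\{E\in\T : F(E)\in\kp'(\phi)\}.
\]
This makes sense whether or not the pairs are stability conditions. The
operation commutes with rescaling, and $(F_1F_2)^{-1}=F_2^{-1}F_1^{-1}$.

\begin{lem}\label{lem:equations}
Let $F:\T\to\T'$ be exact and faithful, and let $\sigma\in\Stab(\T)$ and
$\sigma'\in\Stab(\T')$. Then $\sigma=F^{-1}\sigma'$ if and only if
\begin{equation}\label{eq:equations}
\phi^\pm_{\sigma}(E)=\phi^\pm_{\sigma'}(F(E))\quad\text{and}\quad
m_\sigma(E)=m_{\sigma'}(F(E))\qquad\text{for all }E\neq0.
\end{equation}
\end{lem}

\begin{proof}
Being faithful, $F$ kills no non-zero object. If $\sigma=F^{-1}\sigma'$,
then $F$ preserves HN-filtrations and central charges, which gives
\eqref{eq:equations}. Conversely, an object is semistable of phase $\phi$
exactly when $\phi^+=\phi^-=\phi$, and its central charge is then
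$me^{i\pi\phi}$. So \eqref{eq:equations} implies that $\sigma$ and
$F^{-1}\sigma'$ have the same semistable objects of each phase, with the
same central charges. These objects generate $K(\T)$.
\end{proof}

For the rest of this subsection, $\T$ and $\T'$ are idempotent complete, and
$F:\T\to\T'$ and $I:\T'\to\T$ are exact functors such that
\begin{equation}\tag{Sum}\label{eq:sum}
\id_{\T}\text{ is a retract of }IF,\quad\text{and}\quad
\id_{\T'}\text{ is a retract of }FI.
\end{equation}
The first condition means that there are natural transformations
$\id_\T\to IF\to\id_\T$ whose composition is the identity. It implies that
$F$ is faithful and that every $E\in\T$ is a direct summand of $IF(E)$.
Notice that \eqref{eq:sum} is symmetric in $F$ and $I$.

Fix $n>0$ and put
\[
\Gamma:=\{\sigma\in\Stab(\T):(IF)^{-1}\sigma=n\sigma\},\qquad
\Gamma':=\{\sigma'\in\Stab(\T'):(FI)^{-1}\sigma'=n\sigma'\}.
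\]

\begin{prop}\label{prop:pair}
The subsets $\Gamma$ and $\Gamma'$ are closed, and $F^{-1}$ is an isometry
of $\Gamma'$ onto $\Gamma$, with inverse $\frac1nI^{-1}$.
\end{prop}

\begin{proof}
Let $\sigma'=(Z',\kp')\in\Gamma'$. We first show that
$\sigma:=F^{-1}\sigma'=(Z,\kp)$ is in $\Stab(\T)$. Axioms (a), (b) and (c)
hold because $F$ is exact and faithful, and $\kp(\phi)$ is closed under
direct summands because $\kp'(\phi)$ is. By the definition of $\Gamma'$,
\begin{equation}\label{eq:back}
I^{-1}\sigma=n\sigma',
\end{equation}
so $I(\kp'(\phi))\subseteq\kp(\phi)$. Hence, for $E\in\T$, the functor $I$
sends the HN-filtration of $F(E)$ to an HN-filtration of $IF(E)$. By Lemma
\ref{lem:summand}, the summand $E$ has one too, and this is (d).

For an interval $J$ of length less than $1$, the functor
$F:\kp(J)\to\kp'(J)$ preserves strict short exact sequences and kills no
non-zero object. It therefore sends proper strict subobjects to proper
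strict subobjects. So the chain conditions pass from $\kp'(J)$ to $\kp(J)$,
and $\sigma$ is locally finite.

Applying $F^{-1}$ to \eqref{eq:back} gives $(IF)^{-1}\sigma=n\sigma$. Thus
$F^{-1}$ maps $\Gamma'$ to $\Gamma$ and, by symmetry, $\frac1nI^{-1}$ maps
$\Gamma$ to $\Gamma'$. The equations defining $\Gamma$ and $\Gamma'$ say
precisely that these two maps are mutually inverse. By \eqref{eq:equations},
the distance $d(F^{-1}\sigma_1',F^{-1}\sigma_2')$ is the supremum defining
$d(\sigma_1',\sigma_2')$, restricted to the objects $F(E)$. So $F^{-1}$ does
not increase distances. By symmetry neither does its inverse, and $F^{-1}$
is an isometry.

Finally, Lemma \ref{lem:equations} for the faithful functor $IF$ shows that
$\Gamma$ is cut out in $\Stab(\T)$ by the equations
\[
\phi^\pm_\sigma(IF(E))=\phi^\pm_\sigma(E),\qquad
m_\sigma(IF(E))=n\,m_\sigma(E)\qquad(E\neq0).
\]
Both sides of each equation are continuous in $\sigma$, by
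\eqref{eq:metric}. Hence $\Gamma$ is closed, and by symmetry so is
$\Gamma'$.
\end{proof}

\bigskip

\subsection{Invariant stability conditions}\label{subsec:inv}~

\medskip

Let $X$ and $G$ be as in Theorem \ref{thm:main}. An object of $\coh_G(X)$ is
a coherent sheaf $E$ together with isomorphisms $\lambda_g:E\to g^*E$ such
that $\lambda_{gh}=h^*(\lambda_g)\circ\lambda_h$. The functor $\Forg_G$
drops $\lambda$. The functor $\Inf_G$ sends a sheaf $E$ to
$\bigoplus_{g\in G}g^*E$, with the linearization
\[
\mu_h:\bigoplus_g g^*E\longrightarrow\bigoplus_g h^*g^*E
\]
which identifies the summand $(gh)^*E$ with $h^*g^*E$. Reindexing the sum
gives $\Inf_G\circ g^*\cong\Inf_G$. Both functors are exact, so they act
termwise on complexes. From now on
\[
\T=\Db_G(X),\quad \T'=\Db(X),\quad F=\Forg_G,\quad I=\Inf_G,\quad n=|G|.
\]
As bounded derived categories of abelian categories, $\T$ and $\T'$ are
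idempotent complete (\cite[Cor.\ 2.10]{BS}).

\begin{lem}\label{lem:average}
The functors $F$ and $I$ satisfy \eqref{eq:sum}, and $\Gamma'=\Gamma_X$.
\end{lem}

\begin{proof}
The identity functor is the summand of $FI=\bigoplus_g g^*$ indexed by
$g=1$. For an equivariant sheaf $(E,\lambda)$, consider
\[
E\xrightarrow{\ (\lambda_g)_g\ }\bigoplus_g g^*E
\xrightarrow{\ \frac1n\sum_g\lambda_g^{-1}\ }E.
\]
The composition is the identity. The two morphisms are equivariant because
$h^*(\lambda_g)\circ\lambda_h=\lambda_{gh}$ and
$h^*(\lambda_g^{-1})=\lambda_h\circ\lambda_{gh}^{-1}$, respectively. They
are natural in $(E,\lambda)$, so they extend termwise to natural
transformations $\id_\T\to IF\to\id_\T$. This proves \eqref{eq:sum}.

Let $\sigma=(Z,\kp)\in\Stab(\Db(X))$. Since $\kp(\phi)$ is closed under
direct sums and summands, $(FI)^{-1}\sigma$ consists of the homomorphism
$\sum_gZ\circ g^*$ and the subcategories
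$\{E:g^*E\in\kp(\phi)\text{ for all }g\}$. This pair is always
$G$-invariant, and it equals $n\sigma$ when $\sigma$ is invariant. Hence
$\Gamma'=\Gamma_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:pair} and Lemma \ref{lem:average}, the set
$\Gamma_X$ is closed, and $F^{-1}$ maps it isometrically onto the closed
subset $\Gamma\subseteq\Stab(\Db_G(X))$. The semistable objects are as
stated, by the definition of $F^{-1}$. It remains to read $\Gamma_X$,
$\Gamma$ and $F^{-1}$ in the charts.

Fix $\sigma\in\Gamma_X$ and put $\tau:=F^{-1}\sigma$, so that
$I^{-1}\tau=n\sigma$. These two equalities show that $F$ and $I$ preserve
semistability, and that they multiply central charges by $1$ and $n$
respectively. So the linear maps
\[
a:V_\sigma\to V_\tau,\quad W\mapsto W\circ F,\qquad\qquad
b:V_\tau\to V_\sigma,\quad W\mapsto\tfrac1n\,W\circ I
\]
are well defined and have norm at most $1$. Since $I\circ g^*\cong I$, the
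map $b$ takes values in the invariant subspace $V_\sigma^G$. Since
$FI=\bigoplus_gg^*$, the map $ba$ is the identity on $V_\sigma^G$.
Consequently $ba$ and $ab$ are continuous projectors, onto $V_\sigma^G$ and
$a(V_\sigma^G)$ respectively, and $a:V_\sigma^G\to a(V_\sigma^G)$ is an
isomorphism of normed spaces.

Let $U_\sigma$ and $U_\tau$ be balls around $\sigma$ and $\tau$ as in
Theorem \ref{thm:bri}, of the same radius. The group $G$ acts by isometries
and fixes $\sigma$, so it preserves $U_\sigma$. As $\kz$ is equivariant and
injective on $U_\sigma$, a point of $U_\sigma$ is invariant if and only if
its central charge is. That is,
\[
\kz(U_\sigma\cap\Gamma_X)=\kz(U_\sigma)\cap V_\sigma^G.
\]
The isometry $F^{-1}$ maps $U_\sigma\cap\Gamma_X$ onto $U_\tau\cap\Gamma$,
and $\kz\circ F^{-1}=a\circ\kz$ there. Hence
\[
\kz(U_\tau\cap\Gamma)=a\bigl(\kz(U_\sigma)\cap V_\sigma^G\bigr).
\]
These two sets are open in $V_\sigma^G$ and $a(V_\sigma^G)$ respectively. So
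$\Gamma_X$ and $\Gamma$ are submanifolds, and the bijection
$F^{-1}:\Gamma_X\to\Gamma$ is given in the charts by the linear isomorphism
$a$. It is therefore an isomorphism of complex manifolds.
\end{proof}

\begin{remark}\label{rmk:num}
(i) By the projection formula, $IF$ is the tensor product with the regular
representation of $G$. So the equation defining $\Gamma$ recovers the
description of the image in \cite[Prop.\ 2.2.3]{Pol}.

(ii) The theorem also holds for numerical stability conditions, that is, for
those whose central charge vanishes on the kernel of the Euler form. Indeed,
$F$ and $I$ are adjoint to each other on both sides, so they preserve these
kernels. Hence $F^{-1}$, $I^{-1}$, $a$ and $b$ preserve the property of
being numerical. The proof then applies with $V_\sigma$ and $V_\tau$
replaced by their subspaces of numerical homomorphisms
(\cite[Cor.\ 1.3]{B}).
\end{remark}

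\bigskip

\subsection{Examples}\label{subsec:ex}~

\medskip

We end with two known applications which can be read off from the proof.

\subsubsection{Free quotients and Enriques surfaces}
Assume that $G$ acts freely, with quotient $\pi:X\to Y$. Then
$\Db_G(X)\cong\Db(Y)$, $F=\pi^*$, $I=\pi_*$ and $IF=(-)\otimes\pi_*\ko_X$.
The bundle $\pi^*\pi_*\ko_X$ is trivial and $\pi^*$ is injective on rational
cohomology, so ${\rm ch}(\pi_*\ko_X)=n$. In the numerical setting the
projector $ab$ is therefore the identity, and $\Gamma$ is open as well as
closed. It is thus a (possibly empty) union of connected components of the
numerical stability manifold of $Y$, which $\Inf_G^{-1}$ embeds as a closed
submanifold into that of $X$. For Enriques surfaces this is the embedding in
\cite[Prop.\ 3.1]{MMS}. See \cite{De,DHL} for other free quotients.

\subsubsection{Galois extensions}
Let $X$ be a smooth projective variety over a field $k$, let $L/k$ be a
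Galois extension with group $G$ of order $n$, and let $p:X_L\to X$ be the
projection. Since $p_*p^*\cong\id^{\oplus n}$ and
$p^*p_*\cong\bigoplus_gg^*$, the functors $F=p^*$ and $I=p_*$ satisfy
\eqref{eq:sum} in any characteristic. Here $\Gamma$ is the whole of
$\Stab(\Db(X))$. Proposition \ref{prop:pair} identifies it isometrically
with the $G$-fixed locus in $\Stab(\Db(X_L))$, which recovers Sosna's
homeomorphism (\cite[Sect.\ 3]{So}).

\end{document}
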